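\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\near}{1_{\mathrm{near}}}
\newcommand{\far}{1_{\mathrm{far}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
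\newtheorem{rem}[thm]{Remark}

\title{Degenerate semi-linear Neumann problems in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This article is about the range of the resonant boundary problem
\begin{equation}\label{pb}
\begin{aligned}
-\Delta u-\lambda_1u+a\sin u&=f+\lambda\varphi_1&&\quad\text{in }\Omega,\\
\partial_{\vec n}u+bu&=0&&\quad\text{on }\partial\Omega .
\end{aligned}
\end{equation}
The set $\Omega\subset\R^n$, $n\ge2$, is bounded, open and connected, with $C^\infty$-boundary. All data are real, $a\ne0$ and $b\in C^\infty(\partial\Omega)$. By $\lambda_1$ we denote the lowest eigenvalue of $-\Delta$ under this boundary condition, and by $\varphi_1>0$ the normalised eigenfunction. For $f\in C^\infty(\overline\Omega)$ orthogonal to $\varphi_1$, put
\[
I(f)=\{\,\lambda\in\R\mid\text{\eqref{pb} has a solution}\,\}.
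\]
These sets describe the range. The datum $f$ is called \emph{degenerate} if $I(f)=\{0\}$.

Johnsen and Runst \cite{JR} solved self-adjoint problems $A_Tu+g(u)=f$, with $g\in C^\infty_{\mathrm b}(\R)$, under generalised Landesman--Lazer conditions. For their recurring example $g=\sin$ with the Neumann condition, no $f$ satisfies those conditions. Minimisation of the energy still gives $0\in I(f)$, and the basic question is whether $I(f)$ always contains more. This is the elliptic form of the degeneracy problem for the forced pendulum. We answer it in every domain.

\subsection*{Review}
Degenerate data exist for \eqref{pb} if and only if $b\equiv0$:
\begin{itemize}
\item[(i)] (Theorem~\ref{deg-thm}.) For \emph{every} $\Omega$ and every $a\neq0$, the Neumann problem has a degenerate datum $f\in C_0^\infty(\Omega)$. The graphs of its solutions foliate $\overline\Omega\times\R$, and every non-trivial perturbation of $f$ of one sign destroys all solutions.
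\item[(ii)] (Theorem~\ref{rob-thm}.) If $b\not\equiv0$, then every $I(f)$ contains both positive and negative numbers.
\end{itemize}

The main result is (i). The obstruction to a curve of solutions is a periodic analytic function $\Phi$ of one variable, so infinitely many conditions must be met exactly. We continue the solutions to complex values of the parameter and of the radius in a small spherical shell. There they blow up along hypersurfaces, which for a general $\Omega$ are not spheres. The datum is then corrected by Cauchy integrals that are singular on exactly these hypersurfaces. On such corrections the derivative of $\Phi$ is essentially a Cauchy projection, and a Newton scheme converges. The analytic core is an elliptic estimate without loss of derivatives \emph{through} the blow-up hypersurfaces, Lemma~\ref{lin-lem}.

\begin{exmp}[Symmetry]
Let $\Omega$ be a disc centred at $0$ and $H=\arg x$. A rotation, combined with addition of the angle of rotation, preserves the Neumann problem for $-\Delta v+a\sin(v-H)=0$. So a minimiser generates a curve of solutions. But $u=v-H$ is discontinuous, and the argument needs the symmetry of $\Omega$. In (i) the solutions are smooth and no symmetry is present.
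\end{exmp}

\subsection*{Other works}
The study of such ranges began with Landesman and Lazer \cite{LL}. Their description by intervals goes back to Amann, Ambrosetti and Mancini \cite{AAM}; for periodic non-linearities see Castro \cite{Ca}, Dancer \cite{Da}, Mawhin and Willem \cite{MW} and, in several variables, \cite{ADM}. For the periodically forced pendulum, the existence of degenerate data is posed as a problem in Mawhin's survey \cite{Ma}, and degeneracy is analysed by Ortega and Tarallo \cite{OT}. The ordinary differential equation is not our subject; an example on an interval would carry over to cylinders only. We know of no earlier smooth degenerate datum for \eqref{pb}. For the Dirichlet condition, oscillatory integrals were used in \cite{So,CJSS,SS}, and (ii) is in the spirit of those works.

Several tools are adapted from elsewhere. The partial hodograph transformation is that of free boundary problems \cite{KN}, and blow-up surfaces for exponential non-linearities were studied by Kichenassamy and Littman \cite{KL}. The Floquet series for potentials with only positive frequencies are Gasymov's \cite{Ga}. Maximal regularity in sup-norms with values in an interpolation space is an idea of Da Prato and Grisvard \cite{DG}. Newton's method on shrinking strips, with Green's formula supplying an approximate inverse, comes from KAM theory; cf.\ Moser's work on minimal foliations \cite{Mo}.

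\subsection*{Contents}
2.~Main results and notation, 3.~Linear estimates at the poles, 4.~Reduction to a shell, 5.~Analytic continuation, 6.~Proof of the degeneracy theorem, 7.~The Robin problem and 8.~Final remarks.

\section{Main Results and Notation}
For $b\equiv0$ one has $\lambda_1=0$ and $\varphi_1$ is constant, so the problem is
\begin{equation}\label{neu}
-\Delta u+a\sin u=f\quad\text{in }\Omega,\qquad\partial_{\vec n}u=0\quad\text{on }\partial\Omega.
\end{equation}

\begin{thm}\label{deg-thm}
For each $\Omega$ as above and each $a\ne0$ there are $f\in C_0^\infty(\Omega)$ with $\int f=0$, and solutions $u_\xi\in C^\infty(\overline\Omega)$, $\xi\in\R$, of \eqref{neu}, such that:
\begin{itemize}
\item[(i)] the map $\xi\mapsto u_\xi$ is real analytic into $C(\overline\Omega)$, it is strictly increasing at each point of $\overline\Omega$, and $u_{\xi+2\pi}=u_\xi+2\pi$;
\item[(ii)] \eqref{neu} has no other solutions;
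\item[(iii)] if $g\in C^\infty(\overline\Omega)$, $g\not\equiv0$, and $g\ge0$ or $g\le0$, then \eqref{neu} has no solution with datum $f+g$. In particular $I(f)=\{0\}$.
\end{itemize}
\end{thm}

\begin{thm}\label{rob-thm}
If $b\not\equiv0$, then $\inf I(f)<0<\sup I(f)$ for every smooth $f$ orthogonal to $\varphi_1$.
\end{thm}

\begin{rem}
For smooth data all $H^1$-solutions are smooth. By \cite[Thm.~2.2]{JR}, so are the solutions in any $B^s_{p,q}$ or $F^s_{p,q}$ of the parameter domain considered there. Hence both theorems hold in each of these spaces.
\end{rem}

\subsection{The spaces}
Let $S=S^{n-1}$ carry the normalised measure, and let $Z_i$ be the rotation fields, so that $\sum Z_i^2=\Delta_S$. By $\Pi_j$ we denote the orthogonal projection onto the spherical harmonics of degree $l$ with $2^j\le l+1<2^{j+1}$; thus $\Pi_0$ is the mean value. We set
\[
\cB^{i}=B^{n+3+i}_{2,\infty}(S),\qquad\text{normed by}\quad\sup_j2^{j(n+3+i)}\|\Pi_jv\|_{L_2}.
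\]
The space $\cB=\cB^0\subset C^2(S)$ is an algebra, cf.~\cite{RS}. We give it an equivalent submultiplicative norm $\|\cdot\|$ with $\|1\|=1$.

Functions of $(z,\omega)\in\mathbb C\times S$ are viewed as $\cB$-valued functions of $z$. Their continuity and their integrals are understood in $C(S)$. Holomorphic functions are applied to elements of $\cB$ by Taylor series, which agrees with pointwise composition.

By Cauchy's estimates, a holomorphic map that is small on a ball of a Banach space has a small Lipschitz constant on the ball of half the radius. This, and the holomorphic dependence of fixed points on parameters, will be used freely.

\subsection{Notation}
For a large $R\ge100$, to be fixed in Lemma~\ref{prof-lem}, put
\[
\nu=R-2i,\qquad c=(n-2)/\nu,\qquad \cL=\partial_z^2+c\partial_z+\nu^{-2}\Delta_S,
\]
where we require $|c|\le1/100$. In degree $l\ge1$ the kernel of $\cL$ is spanned by $e^{\mu_\pm z}$, with $\mu_+=l/\nu$ and $\mu_-=-(l+n-2)/\nu$. In degree $0$ it is spanned by $1$ and $g_c(z)=\int_0^ze^{-c\zeta}d\zeta$.

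A \emph{contour} is a polygonal graph over the real axis with slopes in $[-1,1]$, oriented from left to right. If $z$ comes after $\tilde z$ on a contour, then $\re((z-\tilde z)/\nu)\ge|z-\tilde z|/(2|\nu|)$. On a contour $\cL$ has the right inverse $G_0$ with the following kernel:
\[
\begin{array}{c|cc}
&z\text{ after }\tilde z&z\text{ before }\tilde z\\\hline
l\ge1&e^{\mu_-(z-\tilde z)}/(\mu_--\mu_+)&e^{\mu_+(z-\tilde z)}/(\mu_--\mu_+)\\
l=0&g_c(z-\tilde z)&0
\end{array}
\]
As an operator on $\cB$ this kernel is $O(1+|z-\tilde z|)$, and its $z$-derivative is $O(1)$, with constants depending only on $R$ and $n$.

After $R$ we shall fix numbers $y_0$ and $\beta$, in this order. Constants $C$ and $O$-terms may depend on $n$, $R$, $y_0$, $\beta$, but never on the later parameters $\gamma$, $\delta$, $\kappa$, $N$, $L$, $r$, $H$.

\section{Linear Estimates at the Poles}

\subsection{The profile}
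Let $P=\{\,\phi\notin2\pi\Z\mid\im\phi\ge-\frac15\dist(\re\phi,2\pi\Z)\,\}$.

\begin{lem}\label{prof-lem}
For $R$ large there are $\alpha\ne0$ and a $2\pi$-periodic function $U$, holomorphic near $P$ and $O(e^{i\phi})$ as $\im\phi\to\infty$, such that
\begin{equation}\label{prof}
U''+cU'+iW=0,\qquad W:=\alpha e^{i(\phi-U)}.
\end{equation}
The function $\psi=1-U'$ satisfies $1+\psi\neq0$ on $P$, and near $0$ in $P$
\begin{equation}\label{pole}
\psi=2i/\phi+O(1),\qquad W=-2/\phi^2+O(1/\phi).
\end{equation}
Moreover $\psi=\sum_{j\ge0}\psi_je^{ij\phi}$ for $\im\phi>0$, where $\psi_0=1$ and $|\psi_j-2|\le1$.
\end{lem}

\begin{proof}
Let $q=e^{i\phi}$ and take $\alpha=2$ at first. For $c=0$ a solution is $U=-2i\log(1-q)$, with $\psi=(1+q)/(1-q)$. For small $c$, a contraction in absolutely convergent power series gives a solution near $q=0$, the divisors being $-j^2+icj$. By continuous dependence, it extends to any given compact part of $\{q\notin[1,\infty[\,\}$ and converges there to the explicit solution as $c\to0$.

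Near $\phi=0$ write $W=-2/w^2$; for $c=0$ this means $w=2\sin(\phi/2)$. Then $\psi=2iw'/w$, and \eqref{prof} becomes $ww''=w'^2-1-cww'-icw^2/2$. Writing $w'=1+wp$ and using $w$ as variable,
\[
w\,\frac{dp}{dw}=\frac{p-icw/2}{1+wp}-c .
\]
Fix a small radius $r_1$. For small $c$ we have $|p|<1$ on the arc $|w|=r_1$, $|\arg w-\frac\pi2|\le\frac{7\pi}8$. The equation shows that $|p|$ cannot cross $1$ when $w$ moves radially inwards. So $p$ continues holomorphically to the whole sector, with $|p|\le1$, and there
\[
\phi=\phi_c+\int_0^w\frac{dw}{1+wp}=\phi_c+w+O(w^2),\qquad\phi_c\to0\text{ as }c\to0.
\]
This map is conformal, and its image contains the sector of radius $r_1/2$ and half-opening $3\pi/4$ at $\phi_c$. Translating $\phi_c$ to $0$, which changes $\alpha$, we obtain \eqref{pole} uniformly in $c$.

Thus $\psi-(1+q)/(1-q)$ is uniformly bounded on $P$, and tends to $0$ uniformly away from $2\pi\Z$. This gives $1+\psi\ne0$. By dominated convergence on the real axis, it also gives $\psi_j\to2$ uniformly in $j\ge1$.
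\end{proof}

Now $R$ is fixed, and we set $\rho=1/(1+\psi)$. By the lemma, $\rho$, $\rho'$, $\rho^2W$ and $e^{iU}$ are bounded on $P$, and \eqref{prof} reads
\begin{equation}\label{rho}
2c\rho^2-c\rho+\rho'+i\rho^2W=0.
\end{equation}

\subsection{Domains and algebras}
Let $\Gamma$ be the contour which follows $\partial P$ between the points $\pm3\pi-i\pi/5$ and continues from these along rays in the directions $\nu(\pm2+i)$. It passes through $0$ and $\pm2\pi$, called the \emph{poles}. Let $d(\phi)$ be the minimum of $1$ and the distance to the poles. On and above $\Gamma$ we have $|\rho|\asymp d$.

Identifying contours with their height functions, we put $\Gamma'=\max(\Gamma,y_0)$ for a number $y_0\ge2$. The letter $D$ stands for any of the following sets, with the poles removed:
\begin{itemize}
\item the contour $\Gamma'$;
\item the closed region $D_*$ between $\Gamma$ and $\Gamma'$;
\item the closed region $D_\delta$, $0<\delta\le\frac12$, between $\Gamma$ and
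\[
\max\bigl(\Gamma,\ \delta-\tfrac12\dist(\re\phi,\{0,\pm2\pi\})\bigr).
\]
\end{itemize}
So $D_\delta$ is $\Gamma$ with a small bridge over each pole. Fix cut-off functions $\chi$, $\chi_1$ on $D_*$ which equal $1$ for $\im\phi\le y_0+1$ and are smooth with compact support on the rays, and such that $\chi_1=1$ near $\supp\chi$.

Let $\cO(D)$ consist of the measurable $F$ on $D$ which are continuous for $\im\phi\le y_0$, holomorphic in the interior, and have $\sup e^{|\phi|/10}\|F(\phi)\|<\infty$. The space we need is
\[
\cY(D)=\cO(D_*)|_D+\rho^3\cO(D),
\]
with the infimum norm. It is a Banach algebra, with constants independent of $\delta$, because the second summand is an ideal. The linearisation of \eqref{prof} leads to the following operator, where $\cL$ acts in the variable $\phi$:
\[
\cA\eta=\rho^2(\cL+W)(\eta/\rho)=\rho\cL\eta-2\rho'\eta'+\rho^2W\eta .
\]
Below $\nabla$ stands for any of $\partial_\phi$, $Z_i$.

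\begin{lem}\label{lin-lem}
For $F\in\cY(D)$ there is exactly one solution $\eta=\cG F$ of $\cA\eta=F$ on $D$ such that $(1-\Pi_0)\eta$ is bounded and $\Pi_0\eta\to0$ along the left ray. Uniformly in $\delta$,
\[
\|\chi_1\eta\|_{\cY}+\|\chi_1\nabla\eta\|_{\cY}+\|\chi_1\rho\nabla^2\eta\|_{\cY}+\sup_D\|\eta'\|\le C\|F\|_{\cY}.
\]
In particular, if $D\ne\Gamma'$, then $\eta$ has values in $\cB^1$ at the poles.
\end{lem}

\begin{proof}
The norm of $\cB$ is a supremum over $j$, so we may treat each $\Pi_jF$ separately. Let $k=2^j$, write $|\cdot|$ for the norm of $L_2(S)$, and put $[\eta]=k|\eta|+|\eta'|$. It suffices to estimate
\begin{equation}\label{four}
k\eta,\qquad\eta',\qquad k^2\rho\eta,\qquad k\rho\eta'
\end{equation}
uniformly in $j$, for $\rho\eta''$ is then given by the equation.

$1^\circ$ \emph{Propagation towards a pole.} The equation can be written
\begin{equation}\label{ode}
(e^{c\phi}\rho^{-2}\eta')'=e^{c\phi}\rho^{-3}(F+A\eta),\qquad A=-\nu^{-2}\rho\Delta_S-\rho^2W,
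\end{equation}
and $A$ has norm at most $Ck$ where $kd\le1$. Integrate radially towards the pole from a point $\phi_1$ at distance $1/k$. This bounds $|\eta'|$ by $C(|\eta'(\phi_1)|+\sup|F|+k\sup|\eta|)$, with suprema over the segment traversed. Gronwall's inequality gives
\begin{equation}\label{inw}
[\eta](\phi)\le C([\eta](\phi_1)+\sup|F|).
\end{equation}

$2^\circ$ \emph{Homogeneous solutions.} In degree $l\ge1$ the operator $\cL+W$ annihilates functions $e^{\mu_\pm\phi}a_\pm$, where $a_\pm=1+O(e^{i\phi})$ is a power series in $e^{i\phi}$. Indeed, the divisors $im(im\pm(\mu_+-\mu_-))$, $m\ge1$, have modulus at least $m^2/2$. So the series converge for large $\im\phi$, uniformly in $l$, and the solutions then continue to $P$.

A point $\phi\in D_*$ with $kd\ge1$ is reached from that half-plane, from the left as well as from the right, by a segment of slope $\mp1$ on which $\int|W|\le Ck$. Use the first segment for $a_+$ and the second for $a_-$. The kernel in the variation of constants formula for $a_\pm$ is then $O(1/k)$, and its derivative is $O(1)$. Hence $|a_\pm|+|a_\pm'|/k\le C$. Together with \eqref{inw}, this shows that $\eta_\pm=\rho e^{\mu_\pm\phi}a_\pm$ satisfy
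\[
[\eta_\pm]\le C(1+kd)|e^{\mu_\pm\phi}|\quad\text{on }D_*.
\]
Letting $\im\phi\to\infty$ one finds $e^{c\phi}\rho^{-2}(\eta_+\eta_-'-\eta_-\eta_+')=\mu_--\mu_+$.

$3^\circ$ \emph{Green's formula.} For $j\ge1$ the unique bounded solution is therefore, in each degree,
\[
\eta=\frac1{\mu_--\mu_+}\Bigl(\eta_-\int_{-\infty}^\phi\eta_+e^{c\tilde\phi}\rho^{-3}F\,d\tilde\phi+\eta_+\int_\phi^\infty\eta_-e^{c\tilde\phi}\rho^{-3}F\,d\tilde\phi\Bigr).
\]
We integrate along the contour which rises from $\phi$ with slopes $\pm1$ to the upper edge of $D$ and then follows that edge. With $d=d(\phi)$ and $\tilde d=d(\tilde\phi)$,
\begin{equation}\label{green}
[\eta](\phi)\le Ck^{-2}(1+kd)\int(1+k\tilde d)\,\tilde d^{-3}e^{-k|\phi-\tilde\phi|/C}|F|\,|d\tilde\phi|.
\end{equation}

If $D$ is $D_*$ or $\Gamma'$, then $\tilde d\ge d/C$ on this contour. So $(1+kd)[\eta]\le C\sup|F|$ where $kd\ge1$, and by \eqref{inw} everywhere. This settles these two domains, and the first summand of $\cY(D_\delta)$.

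$4^\circ$ \emph{The second summand.} Let $|F|\le d^3$ on $D_\delta$. Then \eqref{green} gives
\begin{equation}\label{flat}
(1+kd)[\eta]\le C(k^{-1}+d)^3 .
\end{equation}
Within distance $1/k$ of a pole, $D_\delta$ is star-shaped about the pole. Picard iteration of \eqref{ode} from the pole yields a solution $\eta_1$ there with $|\eta_1|\le Cd^4$ and $|\eta_1'|\le Cd^3$. The difference $\eta_2=\eta-\eta_1$ solves the homogeneous equation on a connected set. It therefore extends to the full sector of $P$ of radius $1/k$. By \eqref{flat}, Gronwall's inequality along the arc of that sector, and \eqref{inw}, we have $[\eta_2]\le Ck^{-3}$ in the sector.

Let $Q$ be one of the expressions \eqref{four}, formed with $\eta_2$ in the three sectors; so $|Q|\le Ck^{-3}$. Take a cut-off function $\vartheta$, equal to $1$ for $kd\le\frac12$, supported where $kd<1$, and with gradient $O(k)$. Put
\[
\tilde Q=\vartheta Q-p^3\cdot\frac1{\pi\phi}*\bigl(1_P\,p^{-3}Q\,\bar\partial\vartheta\bigr),\qquad p=\prod_{|m|\le1}\frac{k(\phi-2\pi m)}{k(\phi-2\pi m)+i}.
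\]
Here $|p|\asymp\min(1,kd)$. Thus $\tilde Q$ is continuous on $D_*$, holomorphic in its interior and $O(k^{-3})$, while $\tilde Q-Q=O(d^3)$ for $kd\le\frac12$. By \eqref{flat} and the bounds for $\eta_1$, the corresponding expression formed with $\eta$ differs from $\tilde Q$ by $O(d^3)$ on all of $D_\delta$. This is the required decomposition.

$5^\circ$ \emph{The mean value.} For $j=0$ solve for $\eta/\rho$ from the left, by Volterra iteration with the kernel $g_c(\phi-\tilde\phi)$. Since $W$ and $F$ decay exponentially on the rays, $\eta'$ stays bounded there. Near the poles use \eqref{inw} for the first summand. For the second, cross the poles one after another by writing $\eta=\eta_1+\eta_2$ as in $4^\circ$, with $k=1$. The bounds are again independent of $\delta$.
\end{proof}

\section{Reduction to a Shell}

\subsection{The equation}
We may assume $0\in\Omega$. Write $x=re^t\omega$ with $\omega\in S$ and $r>0$ small, and put $z=\nu t$. Then $|x|^2\Delta=\nu^2\cL$. The \emph{shell} is the set $|t|\le L$; its boundary spheres correspond to $z_\pm=\pm\nu L$. For some $N>L$ put
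\[
H=RN\operatorname{artanh}(t/N)\quad\text{on the shell}.
\]
This function will be extended to a real $H\in C_0^\infty(\Omega)$. We seek
\begin{equation}\label{ansatz}
u=\xi+V-H,\qquad f=\Delta H-\nu^2|x|^{-2}h,
\end{equation}
with $\nu^2h$ real and supported in the shell. Define $\xi_0$ by $ar^2e^{-i\xi_0}=-2\alpha\nu^2$, and let
\[
\theta=\xi-\xi_0,\qquad\ell=\im\xi_0 .
\]
Real $\xi$ correspond to $\im\theta=-\ell$, and $\ell\to\infty$ as $r\to0$. In the shell, \eqref{neu} becomes
\begin{equation}\label{shell}
\cL V=\cN(z,V):=-i\alpha E(z)e^{-i(\theta+V)}+E_1(z)e^{i(\xi+V)}+h(z),
\end{equation}
where $E=e^{2t+iH}$ and $E_1=ar^2e^{2t-iH}/(2i\nu^2)$. These are holomorphic in the disc $|t|<N$, and $E\to e^{iz}$ locally uniformly as $N\to\infty$. For $E=e^{iz}$ and $E_1=h=0$, a solution is $U(z-\theta)$.

\subsection{The complement of the shell}
Let $J$ be the complement of the shell in $\Omega$. Let $\Lambda_\pm$ act as $\mu_\mp$ in degree $l\ge1$, and as $0$ on constants.

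\begin{lem}\label{ext-lem}
Given $N$, $L$ and $\kappa'>0$, for each sufficiently small $r$ there is an extension $H\in C_0^\infty(\Omega)$ with the following property. For $|\im\xi|<2\ell$ and $\|V_\pm\|<|\nu|N$, the problem
\[
\Delta V=a\sin(\xi+V-H)\text{ in }J,\qquad V=V_\pm\text{ for }t=\pm L,\qquad\partial_{\vec n}V=0\text{ on }\partial\Omega
\]
has a solution in $C^1(\overline J)$ which is holomorphic in $(\xi,V_\pm)$, $2\pi$-periodic in $\xi$ and real for real data. At $t=\pm L$ it satisfies $\partial_zV=\Lambda_\pm V_\pm+e_\pm$, with $\|e_\pm\|_{\cB^{-1}}\le\kappa'$.
\end{lem}

\begin{proof}
Consider first the solution $V_0\in H^{n+3}(J)$ for $a=0$. It has $e_-=0$, and constants contribute nothing to $e_+$. If $\Pi_0V_+=0$, the decaying harmonic extension of $V_+$ has normal derivative $O(r)\|V_+\|$ on $\partial\Omega$, with integral zero. (In this proof constants may depend on $L$.) Cancel that derivative by a function which is harmonic in $\Omega$ and vanishes at $0$. The sum has the Cauchy data $(1+O(r))V_+$ and $(\Lambda_++O(r))V_+$, where the $O(r)$ are smoothing operators. So $e_+$ is small for small $r$. Fix such an $r$.

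Take $H=H_1+p\,\vartheta_p|x|$, where $H_1\in C_0^\infty(\Omega)$ is a radial extension. The $\vartheta_p\in C_0^\infty(J\setminus\{0\})$ are radial in a fixed neighbourhood of the shell, and equal $1$ outside sets whose measures tend to $0$ as $p\to\infty$. Then $e^{\pm iH}\to0$ weak$^*$ in $L_\infty(J)$.

The inverse $G_J$ of $\Delta$ under the homogeneous boundary conditions maps $L_\infty(J)$ into every $W^2_q(J)$, $q<\infty$. By the compactness of $C^1\subset C^0$ and $W^2_q\subset C^1$ for $q>n$, the operators $y\mapsto G_J(e^{\pm iH}y)$ tend to $0$ in norm on $C^1(\overline J)$. So for large $p$ the equation $y=aG_J\sin(\xi+V_0+y-H)$ is a contraction in the unit ball of $C^1(\overline J)$, and its solution tends to $0$ uniformly in the data. We take $V=V_0+y$.

Near the shell the $Z_i$ commute with $\Delta$, annihilate $H$ and preserve the Dirichlet condition. Suppose the $Z$-derivatives of $y$ up to order $m\le n+3$ are bounded in $L_2$ on a collar. By Moser's composition estimate on the spheres, so are those of $\sin(\xi+V-H)$. Hence those of $y$ are bounded in $H^2$ on a smaller collar. By induction, $\partial_zy$ at $t=\pm L$ is bounded in $H^{n+3}(S)$, uniformly in $p$. It tends to $0$ in $L_2$, and therefore in $H^{n+2}(S)\subset\cB^{-1}$.
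\end{proof}

We require that $\Pi_0V(z_-)=0$, and that the derivatives from the two sides agree at $z_\pm$, except for their mean values at $z_+$. With $V_\pm=V(z_\pm)$, these conditions and \eqref{shell} are equivalent to
\begin{equation}\label{int}
V=G_0\cN(\cdot,V)+\cR,
\end{equation}
where $\cR=\cR(\xi,V_-,V_+)$ is the following solution of $\cL\cR=0$:
\[
\cR=g_c(z-z_-)\Pi_0e_-+(1-\Pi_0)\frac{e^{\mu_-(z-z_-)}e_--e^{\mu_+(z-z_+)}e_+}{\mu_--\mu_+}.
\]
Equation \eqref{int} makes sense on other contours from $z_-$ to $z_+$ as well. The remaining mismatch $\Phi$, and a companion $\Xi$, are
\begin{equation}\label{Phi}
\Phi=\nu e^{cz_+}\Pi_0(\partial_zV(z_+)-e_+),\qquad\Xi=\xi+\Pi_0V(z_+)-g_c(z_+)\Phi/\nu .
\end{equation}
Both are real for real $\xi$ and $\nu^2h$. \emph{Our task is to choose $h$ so that $\Phi\equiv0$.}

\subsection{Choice of the parameters}
Put $\sigma_0=y_0+12$, and mark the points $\phi_\pm=\pm3\pi-i\pi/5+\nu N(\pm2+i)/4$ on the rays of $\Gamma$. The \emph{near} part of $D$ lies between $\phi_-$ and $\phi_+$. For $|\vartheta|\le\sigma_0+10$, the \emph{far} segments join $\vartheta+\phi_\pm$ to $z_\pm$. Let $\cC_\vartheta$ be the contour formed by these segments and the near part of $\vartheta+\Gamma'$.

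Given any $\kappa>0$, we can choose $N$, $L$, $r$, $H$ so that, for all these $\vartheta$:
\begin{itemize}
\item[(a)] $N^{-1}\le\kappa$, and $|E-e^{iz}|\le\kappa e^{-|z|/5}$ within distance $1$ of the near part of $\vartheta+D_*$;
\item[(b)] $\int|E|e^{|z|/5}|dz|\le\kappa$ on the far segments;
\item[(c)] $\ell^{-1}\le\kappa$, and $|E_1|+e^{-\ell}|E|\le\kappa e^{-|\nu|N}$ in the disc $|t|\le L$;
\item[(d)] $\|\cR\|+\|\partial_z\cR\|_{\cB^{-1}}\le\kappa$ in that disc, and $e_\pm$ contribute at most $\kappa$ to \eqref{Phi}.
\end{itemize}
Indeed, $\im\operatorname{artanh}s\ge\frac\pi4\im s$ in the upper half of the unit disc. Hence $E$ and $e^{iz}$ are $O(e^{-3|z|/10})$ along the rays, and (a) holds for large $N$. If $L$ were equal to $N$, then on the far segments
\[
\im H\ge\tfrac12RN(\arctan\tfrac12-o(1))\ge0.23\,RN,
\]
so the integral in (b) would tend to $0$ as $N\to\infty$. By dominated convergence, (b) holds for some $L\in\,]N-1,N[\,$. Finally (c) holds for small $r$, and (d) follows from Lemma~\ref{ext-lem}.

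\subsection{Controls}
Let $\sigma_0-1\le\sigma\le\sigma_0$ and $m\in L_2(-\pi,\pi)$. Let $\tau\colon[-\pi,\pi]\to\cB$ be continuous, with $\|\tau(y)-y-i\sigma\|\le\frac12$. Put
\[
K(t)=\frac{e^{-\beta t^2}}{2\pi it},\qquad B(t)=\exp\frac{-1}{L^2-t^2},
\]
where $\beta>0$; note that $|B|\le1$ in the disc $|t|<L$. A \emph{control} is a function
\begin{equation}\label{ctrl}
h[\tau,m](z)=\frac{e^{-cz}B(t)}{2\pi\nu^2}\int_{-\pi}^\pi\Bigl(K\bigl(t-\tfrac{\tau(y)}\nu\bigr)m(y)-K\bigl(t-\tfrac{\overline{\tau(y)}}{\bar\nu}\bigr)\overline{m(y)}\Bigr)dy .
\end{equation}
For real $t$ the function $\nu^2h[\tau,m]$ is real, and it is flat at $t=\pm L$.

In the sequel $h$ is a complex linear combination $\sum\lambda_ih[\tau_i,m_i]$, and $|h|_*=\sum|\lambda_i|\|m_i\|_{L_2}$. By the Gaussian factor, $\|h(z)\|\le C|h|_*e^{-|z|}$ on all contours used, wherever $z$ has distance at least $1$ from the segments $[-\pi,\pi]+i\sigma$.

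\begin{prop}\label{low-prop}
One can fix $y_0$ so that the following holds when $\kappa$ and $|h|_*$ are small. For $-\ell-1<\im\theta<1$, equation \eqref{int} has a unique small solution on the band $\bigcup_{|\vartheta|\le7}\cC_\vartheta$. It is holomorphic in the interior of the band, holomorphic in $\theta$ and $h$, and $2\pi$-periodic in $\theta$. For $|\im\xi|<1$ it extends holomorphically down to the segment $[z_-,z_+]$ and solves \eqref{int} there. For $|\im\theta|<1$ one has, on the near parts,
\begin{equation}\label{close}
\|V(z)-U(z-\theta)\|\le C(\kappa+|h|_*)(1+|z|).
\end{equation}
\end{prop}

\begin{proof}
Use the norm $\sup\|V(z)\|/(1+|z|)$. By Cauchy's theorem, $G_0$ acts on holomorphic functions in the band independently of the contour. On the ball of radius $1/100$, (a)--(d) bound the right-hand side of \eqref{int} by
\[
C_R\sup_{|\vartheta|\le7}\int_{\vartheta+\Gamma'}e^{|z|/50}|e^{iz}|\,|dz|+C(\kappa+|h|_*),
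\]
where $C_R$ is independent of $y_0$. The integral tends to $0$ as $y_0\to\infty$, so we obtain a contraction.

For $|\im\xi|<1$ the same works in the larger region, by (c); use the contours obtained by scaling $\im t$. Uniqueness shows that the two solutions agree. Finally $\near U(z-\theta)$ solves \eqref{int} on each $\cC_\vartheta$ up to an error $O(\kappa+|h|_*)$, which gives \eqref{close}.
\end{proof}

Let $\nu^2h$ be real and let $\tilde h$ be a control. Denote by $\Phi_{\tilde h}$, $\Xi_{\tilde h}$, $V_{\tilde h}$ the derivatives in the direction $\tilde h$, and by $\Phi'$, $\Xi'$ the derivatives in $\xi$. For real $\xi$, apply Green's formula to $1+\partial_\xi V$ and $V_{\tilde h}$, in the shell and in $J$. Only the jumps at $t=L$ remain, and the terms with $g_c$ in \eqref{Phi} cancel. Thus
\begin{equation}\label{kam}
\Xi'\Phi_{\tilde h}-\Phi'\,\Xi_{\tilde h}=\cM\tilde h:=\nu\,\Pi_0\int_{z_-}^{z_+}e^{cz}\tilde h\,(1+\partial_\xi V)\,dz .
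\end{equation}
With the integral taken in the band, this persists for $-\ell-1<\im\theta<1$ by analytic continuation.

\section{Analytic Continuation}\label{cont-sect}
We now continue $\Phi$, $\Xi$ and $\cM\tilde h$ upwards, until the poles of $V$ meet the singularities of the controls. For $|\sigma-\sigma_0|\le1$, the parameter $\theta$ will run through
\[
\Theta_\sigma=\{\,|\re\theta|<5+\sigma-\sigma_0,\quad-2-\sigma+\sigma_0<\im\theta<\sigma\,\}.
\]
These rectangles are wider than a period.

\subsection{The hodograph system}
The unknown is $X=(F,w)$. Here $F\in\cY(D)$, while $w$ is a function on the near parts of the rays and on the far segments. The latter are taken with $\vartheta=\theta$ and parametrised affinely. The norm of $w$ is $\sup\|w\|/(1+|z|)+\sup_{\supp\chi_1}\|w'\|$, with the weight evaluated at $\theta=0$. On $D$ put
\begin{equation}\label{hodo}
\begin{gathered}
\eta=\cG F,\qquad z=\theta+\phi+\chi\eta,\\
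V_1=U+(\rho^{-1}+\chi U')\eta,\qquad V=V_1+(1-\chi_1)w .
\end{gathered}
\end{equation}
The operator $\cL$ is transferred by the chain rule: $\partial_z=(z')^{-1}\partial_\phi$, and $Z_i$ is replaced by $Z_i-(Z_iz)\partial_z$.

We extend $V_1$ from $\phi_\pm$ to the far segments as a solution of $\cL V_1=0$. In degrees $l\ge1$ we use the decaying exponential. In degree $0$ we use the Cauchy data on the right, and $0$ on the left. The system to be solved is
\begin{equation}\label{sys}
\begin{aligned}
\cL V_1&=\near\cN(z,V)+[\cL,\chi_1]w\quad\text{on }D,\\
w&=G_0(\far\cN(z,V))+\cR(\xi,V(z_-),V(z_+)).
\end{aligned}
\end{equation}
For a solution, $V$ satisfies \eqref{shell} on the near and far parts, together with the boundary conditions contained in \eqref{int}. We define $\Phi$ and $\Xi$ by \eqref{Phi}.

Where $\chi=1$ one has $V=U+2\eta$. If $\phi$ is regarded as a function of $(z,\omega)$, the first equation multiplied by $\rho^2$ reads there
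\begin{equation}\label{expl}
2c\rho^2-\rho\,\cL\phi+\rho'gp^2+i\rho^2WY=\rho^2(E_1e^{i(\xi+V)}+h),
\end{equation}
with
\[
p=(1+\eta')^{-1},\qquad g=1+\nu^{-2}\sum(Z_i\eta)^2,\qquad Y=e^{-i\eta-iz}E(z).
\]
Here $\cL\phi$ is affine in $\nabla^2\eta$, with coefficients analytic in $\nabla\eta$.

Subtracting from $F$ the error in the first equation, multiplied by $\rho^2$, we write \eqref{sys} as
\begin{equation}\label{fix}
X=\cT(\theta,X)+\cS_h(\theta,X),\qquad\cS_h=\bigl(\rho^2\near h(z),\ G_0(\far h)\bigr),
\end{equation}
where $\cT$ does not involve $h$.

\begin{prop}\label{high-prop}
Multiply the norm of $w$ by a suitable constant. Then there is a ball about $0$, of radius independent of $\delta$ and $\kappa$, with the following properties when $\kappa$ and $|h|_*$ are small.
\begin{itemize}
\item[(i)] For $\theta\in\Theta_{\sigma_0+1}$, the map $\cT$ is holomorphic in $(\theta,X)$, has Lipschitz constant $\frac12$ on the ball, and $\|\cT(\theta,0)\|\le C\kappa$.
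\item[(ii)] Solutions in the ball satisfy $|\Phi|+|\Xi-\xi|\le C(\|X\|+\kappa+|h|_*)$.
\item[(iii)] For $\theta\in\Theta_{\sigma_0}$ with $|\im\theta|<1$, \eqref{fix} has a unique solution in the ball. Its $\Phi$ and $\Xi$ are those given by Proposition~\ref{low-prop}. Moreover, the formula
\begin{equation}\label{tau}
\tau(\theta+2\pi j)=\theta+2\pi j+\eta(2\pi j;\theta),\qquad|j|\le1,
\end{equation}
is consistent on overlaps.
\end{itemize}
\end{prop}

\begin{proof}
(i) Consider the model expression $\rho^2(\cL V_1+i\alpha e^{i(z-\theta-V_1)})$. On $\supp\chi$ it is a convergent power series in $\eta$, $\nabla\eta$ and $\rho\nabla^2\eta$. Its coefficients are bounded, and holomorphic in the interior of $D_*$; cf.\ \eqref{expl}. Outside $\supp\chi$ it equals
\[
F+i\rho^2W(e^{-i\eta/\rho}-1+i\eta/\rho),
\]
where $|W|\le Ce^{-2|\phi|/5}$ and $\|\eta\|\le C\|F\|(1+|\phi|)$. By Lemma~\ref{lin-lem} it therefore defines a bounded holomorphic map from a fixed ball of $\cY(D)$ into $\cY(D)$.

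This map vanishes at $F=0$. The first variation of $V_1$ at fixed $z$ is $\eta/\rho$, so the derivative at $0$ is $\cA\cG=I$. By (a) and (c), the true expression differs from the model by $O(\kappa+\|w\|)$. Hence the first component of $\cT$ is $O(\|F\|^2+\|w\|+\kappa)$. The second is $O(\kappa)$ by (b)--(d). This proves (i).

(ii) The quantities $e^{cz}\Pi_0\partial_zV$ and $\Pi_0(V-g_ce^{cz}\partial_zV)$ have the derivatives $e^{cz}\Pi_0\cN$ and $-g_ce^{cz}\Pi_0\cN$. Integrate these up to $z_+$, starting from a point of the right ray near which $\chi=0$ and $\chi_1=1$. Compare with $U(z-\theta)$, for which both quantities tend to $0$ along the ray. The initial values differ by $O(\|X\|)$, and by (a)--(c) the integrals differ by $O(\|X\|+\kappa+|h|_*)$. Now use (d).

(iii) For these $\theta$ the set $\theta+D_*$ stays away from the singularities of $h$. So $\cS_h=O(|h|_*)$ on a fixed ball, and \eqref{fix} is a contraction for every choice of $D$. By uniqueness, the solutions on $D_\delta$ and $\Gamma'$ are restrictions of the one on $D_*$.

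Let $V$ now be the solution in Proposition~\ref{low-prop}. By \eqref{close}, Cauchy's estimates and \eqref{shell}, it is close to $U(z-\theta)$ in $\cB^2$ near the part of $\theta+\Gamma'$ where $\chi_1\ne0$. Define $w$ by the second line of \eqref{sys}, and put $V_1=V-(1-\chi_1)w$. Beyond $\phi_\pm$ we continue $V_1$ along the rays as $G_0(\near\cN)$. Since $\rho^{-1}\ne0$, the implicit function theorem gives a unique small $\eta$ on $\Gamma'$ with
\[
V_1(\theta+\phi+\chi\eta)=U+(\rho^{-1}+\chi U')\eta .
\]
By \eqref{close} and the equation for $V_1$, the function $F=\cA\eta$ is $O(\kappa+|h|_*)$ in $\cY(\Gamma')$. The uniqueness in Lemma~\ref{lin-lem} gives $\eta=\cG F$. So $(F,w)$ is the solution of \eqref{fix} on $\Gamma'$, and the two definitions of $\Phi$ and $\Xi$ agree.

On the horizontal part of $\Gamma'$ the equation for $\eta$ is $V(\theta+\phi+\eta)=U(\phi)+2\eta$, and $V$ is periodic in $\theta$. Hence $\eta(\phi-2\pi;\theta+2\pi)=\eta(\phi;\theta)$ there. This identity extends to the poles by holomorphy in $D_*$.
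\end{proof}

Consequently, any holomorphic family $X(\theta)$, $\theta\in\Theta_\sigma$, of solutions in the ball continues $\Phi$ and $\Xi-\xi$ periodically to $-\ell-1<\im\theta<\sigma$. By the identity theorem, \eqref{tau} then defines a holomorphic $\cB^1$-valued \emph{pole function} $\tau$ on the rectangle $\Theta_\sigma+\{0,\pm2\pi\}$.

\subsection{Controls placed on the poles}
Let $\nu^2h$ be real. A holomorphic family $X_*(\theta)$ of solutions on some $D_{\delta'}$, defined for $\theta\in\Theta_{\sigma'}$, is called \emph{$\gamma$-small} if
\[
\kappa+|h|_*\le\gamma,\qquad\|\partial_\theta^iX_*\|\le\gamma\quad(i=0,1,2),\qquad\|h(z)\|\le\gamma\ \text{ on }D_{\delta'} .
\]
Its pole function $\tau_*$ then differs from the identity by $O(\gamma)$, together with two derivatives. In the following $\sigma_0-1\le\sigma<\sigma'\le\sigma_0$, and we write $\zeta=y+i\sigma$ for $|y|\le\pi$.

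\begin{lem}\label{ctrl-lem}
There is $c_0>0$ such that the following holds for small $\gamma$. Let $0<\delta\le\sigma-\sigma_0+1$ and $\|\tilde\tau(y)-\tau_*(\zeta)\|\le c_0\delta$, and put $\tilde h=h[\tilde\tau,m]$. On each $D_{\delta''}$ with $\delta''\le\min(\delta',c_0\delta)$, the map $\cS_{\tilde h}$ is holomorphic for
\[
\theta\in\Theta_{\sigma-\delta},\qquad\|X-X_*(\theta)\|<c_0\delta,
\]
and there $\|\tilde h(z)\|+\|\cS_{\tilde h}\|\le C\delta^{-2}\|m\|_{L_2}$.
\end{lem}

\begin{proof}
We have $\im(\zeta-\theta)\ge\delta$ and $|\re(\zeta-\theta)|<3\pi-1$. So $\theta+\phi$ can be close to $\zeta$ only if both $\varphi=\phi-2\pi j$ and $s=\zeta-\theta-2\pi j$ are small, for one of the poles. Since $\Gamma$ slopes downwards from the pole and $\delta''\le c_0\delta$,
\begin{equation}\label{cone}
|\varphi-s|\ge(|\varphi|+|s|)/C\ge\delta/C .
\end{equation}
By \eqref{tau} and the Lipschitz bounds for $\eta$ and $\tau_*$,
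\[
z-\tilde\tau(y)=\varphi-s+O\bigl(\gamma|\varphi|+\gamma|s|+c_0\delta\bigr)\quad\text{in }\cB .
\]
The scalar term dominates, so the inverse has norm at most $C/\delta$. Hence $\tilde h(z)$ and its $\phi$-derivative are $O(\delta^{-2}\|m\|_{L_2})$. Subtracting the polynomial in $\phi$ which interpolates $\tilde h(z)$ at the three poles, multiplied by $\chi$, leaves a remainder $O(d\,\delta^{-2}\|m\|_{L_2})$. After multiplication by $\rho^2$ this is a decomposition as required in $\cY$.
\end{proof}

Denote $\theta$-derivatives at fixed $\phi$ by dots. In the variables \eqref{hodo}, the form $(1+\partial_\xi V)\,dz$ in \eqref{kam} becomes $\Psi\,d\phi$, with $\Psi=(1+\dot V)z'-V'\dot z$. In particular
\begin{equation}\label{Psi}
\Psi=\psi+\dot\eta/\rho-\eta'\quad\text{where }\chi=1.
\end{equation}
For $|\im\theta|<1$, Cauchy's theorem moves the $\phi$-integral from $\Gamma'$ down to $\Gamma$, indented above the poles. By the proof of Lemma~\ref{ctrl-lem}, this integral continues $\cM\tilde h$ to $\im\theta<\sigma-\delta$. If $\tilde\tau(y)=\tau_*(\zeta)$, then $\delta$ is arbitrary, and $\cM\tilde h$ is continued to all of $\im\theta<\sigma$.

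\section{Proof of the Degeneracy Theorem}

\subsection{The linearised problem}
Let $\mathcal H_\sigma$ be the real Hilbert space of $2\pi$-periodic holomorphic functions on $|\im\theta+\ell|<\sigma+\ell$ which are real for $\im\theta=-\ell$ and have uniformly bounded $L_2$-norms on horizontal periods. Its elements have the form
\begin{equation}\label{four2}
\Upsilon=\sum_{j\in\Z}c_je^{-ij(\theta-i\sigma)},\qquad c_{-j}=\overline{c_j}\,e^{-2j(\sigma+\ell)},
\end{equation}
and we use the norm $(\sum|c_j|^2)^{1/2}$.

\begin{prop}\label{inv-prop}
One can fix $\beta$, and then $\gamma$, so that the following holds for every $\gamma$-small family. For each $\Upsilon\in\mathcal H_\sigma$ there is $m$ with $\|m\|_{L_2}\le C\|\Upsilon\|$ and $\cM h[\tau_*(\cdot+i\sigma),m]=\Upsilon$.
\end{prop}

\begin{proof}
Take $m=\sum_{j\ge0}c_j\psi_j^{-1}e^{-ijy}$. We show that the resulting real-linear operator on $\mathcal H_\sigma$ has distance at most $\frac12$ from the identity; a Neumann series then gives the result. Its values are periodic, and real for real $\xi$. So only their $L_2$-norms on $|\re\theta|\le\pi$, with $\im\theta$ close to $\sigma$, have to be estimated. By \eqref{ctrl} the values are
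\[
\frac1{2\pi}\int_{-\pi}^\pi(\mathcal Km+\mathcal K^*\bar m)\,dy,\qquad\mathcal K=\Pi_0\int\frac{B\,e^{-\beta(z-\tau_*(\zeta))^2/\nu^2}}{2\pi i\,(z-\tau_*(\zeta))}\,\Psi\,d\phi ,
\]
where $\mathcal K^*$ comes from the second term in \eqref{ctrl}.

$1^\circ$ \emph{The model.} Replace $z$, $\tau_*(\zeta)$, $\Psi$, $B$ by $\theta+\phi$, $\zeta$, $\psi$, $1$, and integrate over the whole of the indented $\Gamma$. The path can be moved to the line $\im\phi=\frac12\im(\zeta-\theta)$. Termwise integration of the series for $\psi$ gives
\[
\mathcal K_0=\sum_{j\ge0}\psi_j(1-\epsilon_j)e^{ij(\zeta-\theta)},\qquad\mathcal K_0^*=\sum_{j\ge0}\psi_j\epsilon_je^{ij(\nu\bar\zeta/\bar\nu-\theta)},
\]
with $\epsilon_j=\frac12\operatorname{erfc}(j\nu/(2\sqrt\beta))$. Here $\epsilon_0=\frac12$ and $|\epsilon_j|\le\exp(-j^2\re(\nu^2)/(4\beta))$. Since $c_0$ is real, the model operator yields the part $j\ge0$ of \eqref{four2}, up to an operator whose norm tends to $0$ with $\beta$. The part $j<0$ has norm at most $e^{-2\ell}\|\Upsilon\|$. We fix $\beta$ so that the total error is at most $\frac14\|\Upsilon\|$.

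$2^\circ$ \emph{Behaviour at a pole.} From now on all estimates are pointwise in $\omega$. Since $\cB\subset C^2(S)$, both $Z_i\eta'$ and $Z_i^2\eta$ are $O(\gamma)$. In the notation of \eqref{expl} this gives
\[
\cL\phi=gpp'+cp+O(\gamma),
\]
and $g-1$, $Y-1$, $g'$, $Y'$ are $O(\gamma)$. Subtract $Y$ times \eqref{rho} from \eqref{expl}. For $Q=p^2-Y/g$ the result is
\[
\rho Q'-2\rho'Q=O(\gamma\rho).
\]
Integration of $(Q/\rho^2)'$ towards the pole yields $Q=O(\gamma d)$. So $z'$ has the same limit $p_1=1+O(\gamma)$ from both sides. With $\varphi$ and $s$ as in \eqref{cone}, it follows that
\begin{equation}\label{loc}
z-\tau_*(\zeta)=p_1(\varphi-s_1)+O(\gamma|\varphi|^2),\qquad s_1=p_2s+O(\gamma|s|^2),
\end{equation}
where $p_2=\tau_*'(\theta+2\pi j)/p_1=1+O(\gamma)$. Furthermore, \eqref{pole} and \eqref{Psi} give
\[
\psi=2i/\varphi+\psi_{\mathrm b},\qquad\Psi=2ip_3/\varphi+\psi_{\mathrm b}+O(\gamma),
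\]
with $\psi_{\mathrm b}$ bounded and $p_3=1+O(\gamma)$. None of $p_1$, $p_2$, $p_3$ depends on $y$.

$3^\circ$ \emph{Comparison.} Let $|s|\le\frac12$ and consider the piece $|\varphi|\le1$ of the path. Split off the simple pole of the kernel at $z=\tau_*(\zeta)$. The regular remainder contributes $O(\gamma)$ to $\mathcal K-\mathcal K_0$. The residue is $(2\pi i)^{-1}(1+O(\gamma))$, and its $\zeta$-derivative is $O(\gamma)$.

By \eqref{cone}, the bounded parts of $\Psi$ and $\psi$ contribute at most
\[
C\gamma\int\frac{|d\varphi|}{|\varphi|+|s|}\le C\gamma\log\frac2{|s|}
\]
to the difference. Omitting the term $O(\gamma|\varphi|^2)$ in \eqref{loc} causes an error of the same size. For the polar parts, close the path by the upper arc of the unit circle:
\[
\frac1{2\pi i}\int\frac{d\varphi}{\varphi(\varphi-s_1)}=\frac1{s_1}+(\text{a function holomorphic for }|s_1|<1).
\]
Here $1/s_1=1/(p_2s)+O(\gamma)$.

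On the rest of the path, and in all cases with $|s|>\frac12$, the denominator is bounded below. The same holds everywhere for $\mathcal K^*$. On the rays $\Psi-\psi=O(\gamma(1+|\phi|))$, and on the far segments $\partial_\xi V=O(N)$. By the Gaussian decay, all these parts contribute $O(\gamma)$. Altogether $\mathcal K^*-\mathcal K_0^*=O(\gamma)$ and
\[
\mathcal K-\mathcal K_0=\sum_{|j|\le1}\Bigl(\frac{b_j(\theta)}{\zeta-\theta-2\pi j}+O\Bigl(\gamma\log\Bigl(2+\frac1{|\zeta-\theta-2\pi j|}\Bigr)\Bigr)\Bigr),
\]
with $b_j=O(\gamma)$. Convolution with $1/(y+i\epsilon)$ has norm $2\pi$ on $L_2(\R)$ for every $\epsilon>0$, and the logarithmic kernel is Hilbert--Schmidt. So the operator differs from the model by $O(\gamma)$, uniformly in $\im\theta<\sigma$. We fix $\gamma$ so that this difference is at most $\frac14$.
\end{proof}

\subsection{The iteration}
Put
\[
\delta_j=2^{-j-3},\qquad\sigma_{j+1}=\sigma_j-3\delta_j,\qquad\varepsilon_{j+1}=\delta_j\varepsilon_j,\qquad M_j=M\delta_j^{-7}.
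\]
Then $\sigma_j>\sigma_0-1$, and $\sum_j\varepsilon_j\delta_j^{-q}\le C_q\varepsilon_0$ for every $q$. We take $M$ large, then $\varepsilon_0$ small, and finally $\kappa$ much smaller than $\varepsilon_0$. From now on $c_0$ is the constant of Lemma~\ref{ctrl-lem}.

We construct controls $h_i=h[\tilde\tau_i,m_i]$ and holomorphic families $X_j(\theta)$, $\theta\in\Theta_{\sigma_j}$, which solve \eqref{fix} on $D_{c_0\delta_j}$ for $h=h_0+\dots+h_{j-1}$. They will have these properties:
\begin{itemize}
\item[(I)] $X_j$ is $\gamma$-small, and $|\Phi_j|\le\varepsilon_j$, $|\Xi_j'-1|\le\frac12$ for $-\ell\le\im\theta<\sigma_j$.
\item[(II)] For $i<j$ one has $\|m_i\|_{L_2}\le C\varepsilon_i$, and Lemma~\ref{ctrl-lem} applies to $h_i$ with $X_*=X_i$, $\sigma=\sigma_i-\delta_i$ and $\delta=\delta_i$.
\item[(III)] For $i<j$ one has $\|X_{i+1}-X_i\|+|\Xi_{i+1}-\Xi_i|\le C\varepsilon_i\delta_i^{-3}$ on $\Theta_{\sigma_i-2\delta_i}$.
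\end{itemize}
Families are compared after restriction to the smaller domain, which does not increase norms. Bounds for $\Phi$ and $\Xi-\xi$ in a rectangle $\Theta_\sigma$ extend to the whole strip, by periodicity, reflection and the maximum principle.

For $j=0$, Proposition~\ref{high-prop} gives a solution $X_0=O(\kappa)$ on $\Theta_{\sigma_0+1}$. Then (I) follows from part (ii) of that proposition and Cauchy's estimates.

Suppose step $j$ has been reached. Let $\sigma=\sigma_j-\delta_j$, and let $\tau_j$ be the pole function of $X_j$. Proposition~\ref{inv-prop} gives $m_j=O(\varepsilon_j)$ with
\[
\cM h[\tau_j(\cdot+i\sigma),m_j]=-\Xi_j'\Phi_j .
\]
To obtain a smooth datum in the end, we put
\[
\tilde\tau_j(y)=\sum_{2^i\le M_j}\Pi_i\tau_j(y+i\sigma),\qquad h_j=h[\tilde\tau_j,m_j].
\]
As $\tau_j$ is bounded in $\cB^1$, the truncation error in $\cB$ is at most $C/M_j\le c_0\delta_j$. So (II) holds for $i=j$. Integrating along the upper edge of $D_{c_0\delta_j}$, where $|\Psi|\le C/\delta_j$ near the poles, we get from \eqref{cone}
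\begin{equation}\label{trunc}
|\cM h_j+\Xi_j'\Phi_j|\le C\varepsilon_j\delta_j^{-3}M_j^{-1}\quad\text{on }\Theta_{\sigma_j-2\delta_j}.
\end{equation}

For $\theta$ in this rectangle consider \eqref{fix} with $h+\lambda h_j$. Here $\lambda$ is complex, $|\lambda|\le c_1\delta_j^3/\varepsilon_j$, and $c_1$ is a small constant; the radius exceeds $2$ when $\varepsilon_0$ is small. We work in the ball $\|X-X_j(\theta)\|\le c_0\delta_j/2$. By (III) it lies within $c_0\delta_i/2$ of $X_i(\theta)$ for each $i\le j$. By Proposition~\ref{high-prop} and Lemma~\ref{ctrl-lem}, the right-hand side of \eqref{fix} has there a Lipschitz constant at most
\[
\tfrac12+C\sum_{i<j}\varepsilon_i\delta_i^{-3}+Cc_1\le\tfrac34 .
\]
It moves the centre by at most $Cc_1\delta_j\le c_0\delta_j/8$. Hence there is a fixed point, holomorphic in $(\theta,\lambda)$. Let $X_{j+1}$ be its value at $\lambda=1$.

The fixed point, $\Phi$ and $\Xi-\xi$ are bounded in the $\lambda$-disc. Cauchy's estimates in $\lambda$ therefore give (III) for $i=j$, and
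\[
|\Xi_{h_j}|\le C\varepsilon_j\delta_j^{-3},\qquad|\Phi_{j+1}-\Phi_j-\Phi_{h_j}|\le C\varepsilon_j^2\delta_j^{-6}.
\]
The identity \eqref{kam} holds in the rectangle by analytic continuation, and $|\Phi_j'|\le\varepsilon_j/\delta_j$ there. Combining this with \eqref{trunc} and $|\Xi_j'|\ge\frac12$, we obtain
\[
|\Phi_{j+1}|\le C\delta_j^{-6}\varepsilon_j(\varepsilon_j+M_j^{-1})\le\delta_j\varepsilon_j=\varepsilon_{j+1}.
\]
By (III) and Cauchy's estimates in $\theta$, the first two derivatives of $X$ and $\Xi$ have changed in total by at most $C\sum\varepsilon_i\delta_i^{-5}$ on $\Theta_{\sigma_{j+1}}$. By Lemma~\ref{ctrl-lem} the new $h$ is bounded by $C\sum\varepsilon_i\delta_i^{-2}$. So (I) holds for $j+1$, and the induction is complete.

\subsection{Proof of Theorem~\ref{deg-thm}}
Let $h=\sum h_j$. For real $t$ the denominators in \eqref{ctrl} are bounded below, and $\|\tilde\tau_j\|_{C^q(S)}\le C_qM_j^q$. So the $C^q$-norm of $h_j$ on the shell is at most a constant times $\varepsilon_jM_j^q$, which is summable for every $q$. Because of the factor $B$, the extension of $h$ by zero is smooth. Hence \eqref{ansatz} defines a real $f\in C_0^\infty(\Omega)$.

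The solution in Proposition~\ref{low-prop} depends continuously on $h$. So $\Phi=\lim\Phi_j=0$ for real $\xi$. Together with Lemma~\ref{ext-lem}, this gives a $C^1$-function $u_\xi=\xi+V-H$ which solves \eqref{neu} weakly and is therefore smooth. It is real and analytic in $\xi$, and $u_{\xi+2\pi}=u_\xi+2\pi$. The mean of $u_\xi+H$ over the inner sphere is $\xi$, so the $u_\xi$ are distinct.

The energy $\int(\frac12|\nabla u|^2-a\cos u-fu)$ is constant along this curve of critical points. Comparison of $\xi=0$ and $\xi=2\pi$ gives $\int f=0$.

Now let $u$ solve \eqref{neu} with datum $f+g$, where $g\ge0$. Increase $\xi$ from $-\infty$ until $u_\xi$ first touches $u$. Then $v=u-u_\xi\ge0$ has a zero in $\overline\Omega$, and $\partial_{\vec n}v=0$. Moreover $(-\Delta+|a|)v\ge g\ge0$. The strong maximum principle and Hopf's lemma give $v\equiv0$, hence $g\equiv0$. The case $g\le0$ is symmetric. This proves (ii) and (iii).

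Finally, for $u=u_{\xi_1}$ the first contact must occur at $\xi=\xi_1$, because the $u_\xi$ are distinct. So the family is strictly increasing, and (i) follows. \qed

\section{The Robin Problem}
Here we prove Theorem~\ref{rob-thm}. For $b\not\equiv0$ the eigenfunction $\varphi_1$ is positive on $\overline\Omega$, analytic in $\Omega$ and not constant. Thus $\nabla\varphi_1\ne0$ almost everywhere, and $e^{i\xi\varphi_1}\to0$ weak$^*$ as $|\xi|\to\infty$.

Let $Q$ be the quadratic form of the linear problem, and let $u_0$ solve \eqref{pb} for $a=\lambda=0$. Put
\[
\mathcal J(\xi)=\min\Bigl\{\,\tfrac12Q(v)-a\int_\Omega\cos(\xi\varphi_1+u_0+v)\Bigm|v\in H^1(\Omega),\ v\perp\varphi_1\Bigr\}.
\]
The minimisers are bounded in $H^1$, hence precompact in $L_2$. Therefore $\mathcal J(\xi)\to0$ as $|\xi|\to\infty$.

For a minimiser $v$, the function $u=\xi\varphi_1+u_0+v$ solves \eqref{pb} with $\lambda=a\int\varphi_1\sin u$. The function $\mathcal J$ is Lipschitz, and its derivative equals this $\lambda$ wherever it exists. So it suffices to show that $\mathcal J\not\equiv0$, for then $\mathcal J'$ takes both signs.

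Test with $v=-a\gamma\xi^{-2}\sin(\xi\varphi_1+u_0)$, where $\gamma>0$ is a constant. Its component along $\varphi_1$ is $o(\xi^{-2})$ and can be removed. As $\xi\to\infty$ this gives
\begin{equation}\label{test}
\mathcal J(\xi)\le-a\int_\Omega\cos(\xi\varphi_1+u_0)-\frac{a^2}{4\xi^2}\int_\Omega(2\gamma-\gamma^2|\nabla\varphi_1|^2)+o(\xi^{-2}).
\end{equation}
The second integral is positive for small $\gamma$. Now average over $T\le\xi\le2T$ with a dilated smooth bump function. Since $\min\varphi_1>0$, the first term becomes $O(T^{-q})$ for every $q$. So the average of $\mathcal J$ is negative for large $T$. \qed

\section{Final Remarks}

\begin{rem}[Minimal foliations]
In Theorem~\ref{deg-thm} the energy attains its minimum, since $\int f=0$. By (ii), every $u_\xi$ is a global minimiser. So there are no critical points except the minimisers.
\end{rem}

\begin{rem}[The Dirichlet condition]
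For $n=2$, Theorem~\ref{rob-thm} also holds with the Dirichlet condition. Since $u_0=0$ on $\partial\Omega$, a boundary layer contributes $O(\xi^{-2})$ to the first term in \eqref{test}, and the rest of that term averages out as before. Replace $\gamma$ by $\vartheta|\nabla\varphi_1|^{-2}$, with a cut-off function $\vartheta$ supported in $\Omega$ away from the critical points. The second integral can then be made arbitrarily large, because $|\nabla\varphi_1|^{-2}$ is not integrable near a maximum in the plane.
\end{rem}

\begin{rem}[Limitations]
The shape of $\Omega$ enters the construction only through Lemma~\ref{ext-lem}. The form of the non-linearity is essential, however, because Lemma~\ref{prof-lem} provides exactly one pole per period. We make no claim for general periodic $g$. The degenerate data are large and rapidly oscillating, and they are not explicit.
\end{rem}

\end{document}
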